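\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\operatorname{\mathbb{E}}}
\newcommand{\pr}{\operatorname{\mathbb{P}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}

\title{The threshold for monotonicity of the expected volume of a random polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the convex hull of $n$ uniform random points in a $d$-dimensional convex body. Can its expected volume decrease when the body is enlarged? For $n=d+1$ this is known to happen exactly when $d\ge3$. We show that in the plane it does not happen for any $n$, and that in dimension $d$ it does not happen once $n$ exceeds a number depending only on $d$. This answers a question of Rademacher. We also locate the threshold: as $d\to\infty$, monotonicity under inclusion fails for all $n$ from $d+1$ up to $((2/\pi-o(1))d)^{d^2/4}$, and holds for all $n$ beyond $((2/\pi+o(1))d)^{d^2/4}$.
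\end{abstract}

\section{Introduction}

For a convex body $K\subseteq\RR^d$, let $K_n$ be the convex hull of $n$ independent uniform points in $K$, and let $E_n(K)=\e\vol K_n$. Call a pair $(d,n)$ with $n\ge d+1$ \emph{monotone} if all convex bodies $K\subseteq L\subseteq\RR^d$ satisfy
\[
E_n(K)\le E_n(L).
\]
Meckes asked whether $(d,d+1)$ is monotone, and Reitzner asked the same for every $n$; see \cite{Rad}. The case $d=1$ is trivial. Rademacher \cite{Rad} proved that $(2,3)$ is monotone and that $(d,d+1)$ is not for $d\ge4$. Kunis, Reichenwallner and Reitzner \cite{KRR} found a counterexample for $(3,4)$. Higher moments and lower-dimensional simplices are treated in \cite{Rad,RR,Rei}. A weak form of Meckes's question, which allows a factor $c^d$, is equivalent to the slicing conjecture \cite{Rad}, now a theorem of Klartag and Lehec \cite{KL}.

These results concern simplices. By Buchta's identity $E_{d+2}=\frac{d+2}2E_{d+1}$ \cite{Buc} they also settle $n=d+2$, but to our knowledge no pair with $d\ge2$ and $n\ge d+3$ had been decided. Rademacher \cite[Section 4]{Rad} asked whether there is an $n_0$, depending only on $d$, such that $(d,n)$ is monotone for all $n\ge n_0$. The question is repeated in \cite{KRR,BeR}.

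We settle the planar case completely, and answer Rademacher's question in every dimension.

\begin{theorem}[the plane]\label{thm:plane}
The pair $(2,n)$ is monotone for every $n\ge3$.
\end{theorem}

\begin{theorem}[many points]\label{thm:many}
If $d\ge3$ and $n\ge(13d)^{(d+1)(d+2)/4}$, then $(d,n)$ is monotone.
\end{theorem}

A number of points of this enormous size is really needed. The next theorem gives the sharp exponent and the sharp constant in the base.

\begin{theorem}[threshold]\label{thm:threshold}
For every $\eps\in(0,2/\pi)$ there is $d_0$ such that for all $d\ge d_0$:
\begin{enumerate}
\item $(d,n)$ is monotone for every $n\ge\bigl((\tfrac2\pi+\eps)d\bigr)^{d^2/4}$;
\item $(d,n)$ is not monotone for any $n$ with $d+1\le n\le\bigl((\tfrac2\pi-\eps)d\bigr)^{d^2/4}$.
\end{enumerate}
\end{theorem}

The counterexample in the second part is the one that Rademacher used for simplices: a half-ball with a very flat cone attached to its base, compared with the same body without the tip of the cone. Thus this example is asymptotically the worst possible.

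Here is the idea. As in \cite{Rad}, Crofton's formula reduces the problem to a comparison: is a given boundary point at least as useful an addition to the sample as a random point? We write both gains as integrals over caps of volume $v$, with the same weight. The gain from a boundary point is governed by the volume of an explicit part of a zonoid (Lemma \ref{lem:zonoid}). For small $v$ and in suitable units, it is at least about $(\pi/(2d))^{d/2}$ for every body (Proposition \ref{pro:sharp}). In the same units, the gain from a random point is at most about $v^{2/(d+1)}$. The relevant caps have $v\approx d/n$, and equating the two quantities gives the threshold. In the plane, both gains satisfy simple differential identities, which allow us to compare them for all $n$.

The use of cap centroid bodies and lift zonoids, and of the symmetry between complementary caps, is shared with recent work of Aiger \cite{Aig} and of Pafis and Tziotziou \cite{PT}. They prove that for a fixed body the expected number of vertices increases with $n$. In particular, formula \eqref{eq:random} below is equivalent to \cite[Proposition 3.2]{PT}. In the plane, the integral of the squared chord length was used by Buchta and Reitzner \cite{BuR}, and the concavity of the chord length was exploited in this setting by Devillers et al.\ \cite{DGGMR}.

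\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge2$. We write $a_\pm=\max(\pm a,0)$, and $du$ is surface measure on $S^{d-1}$.

\paragraph{Caps.} Let $\vol K=1$. For $u\in S^{d-1}$ and $v\in(0,1)$, define $t=t(u,v)$ by requiring the cap $K\cap\{u\cdot y\ge t\}$ to have volume $v$. Let $z(u,v)$ be the integral of $y$ over this cap, and let $h=u\cdot z$. Let $A$ be the $(d-1)$-volume of the section $K\cap\{u\cdot y=t\}$, and $\Sigma$ the covariance of a uniform point in the section, as an operator on $u^\perp$. Put
\[
\varphi(u,v)=A^{d-1}\det\Sigma .
\]
The \emph{lift zonoid} of $K$ \cite{KM} is the convex body
\[
\hat Z=\Bigl\{\Bigl(\int_Kf,\ \int_Kf(y)\,y\,dy\Bigr):0\le f\le1\Bigr\}\subseteq\RR\times\RR^d .
\]
Let $Z$ be its projection to $\RR^d$, and $Z_v=\{z:(v,z)\in\hat Z\}$. The body $Z_v$ has support function $h(\cdot,v)$. The body $v^{-1}Z_v\subseteq K$ is the cap centroid body, or Ulam floating body \cite{HSW}. Put
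\[
F(v)=\vol Z_v,\qquad M(v)=F(v)/v^d\le1 .
\]
Replacing $f$ by $1-f$ gives $F(v)=F(1-v)$. By the Brunn--Minkowski inequality, $F^{1/d}$ is concave.

We recall some classical derivatives, which go back to Dupin. We have $\partial_vt=-1/A$, and $\partial_vz$ is the centroid $c$ of the section, so $\partial_vh=t$. Tilting $u$ by $\delta\in u^\perp$ at constant volume adds a layer of signed thickness $\delta\cdot(y-c)$, to first order. Hence the derivative of $z$ in $u$ is $A\Sigma$. Consequently $\varphi\,du$ is the surface area measure of $Z_v$, and
\begin{equation}\label{eq:dupin}
\int u\,\varphi\,du=0,\qquad F=\frac1d\int h\,\varphi\,du,\qquad F'=\int t\,\varphi\,du .
\end{equation}

\paragraph{The ball.} Let $B_d$ be the unit ball and $\kappa_d$ its volume. It is known that $\sqrt{d/(2\pi)}\le\kappa_{d-1}/\kappa_d\le\sqrt{(d+1)/(2\pi)}$; see \cite[Section 2]{Rad}. For $X$ uniform in $B_d$ put $r_d=\e(X\cdot e_1)_+$. Then
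\begin{equation}\label{eq:rd}
r_d=\frac{\kappa_{d-1}}{(d+1)\kappa_d},\qquad \frac{d}{2\pi(d+1)^2}\le r_d^2\le\frac1{2\pi(d+1)} .
\end{equation}
Let $\{y_1\ge\tau\}$, $\tau=\tau(v)$, cut from $B_d$ a cap of relative volume $v$, and let $\beta(v)$ be the norm of its centroid.

\begin{lemma}[caps of the ball]\label{lem:ball}
For $0<v<1$,
\[
r_d\sin\pi v\le v\beta(v)=r_d(1-\tau^2)^{(d+1)/2},\qquad 1-\beta(v)\le(v/r_d)^{2/(d+1)} .
\]
Moreover, every convex body of volume one has $M(v)\ge\beta(v)^d$.
\end{lemma}
\begin{proof}
The equality is a direct integration. A wedge of $B_d$ with dihedral angle $2\pi v$ has relative volume $v$ and normalized first moment of length $r_d\sin\pi v$, and the cap does at least as well. For $v\le1/2$ we have $1-\beta\le1-\tau\le1-\tau^2\le(v/r_d)^{2/(d+1)}$. For $v>1/2$ the bound on $1-\beta$ is trivial, since $r_d\le1/2$.

The last claim follows by the usual shadow system argument. Move the chords of $K$ parallel to a unit vector $e$ by $y\mapsto y+s\lambda(y)e$, with $\lambda$ constant on chords, so that $s=1$ gives the mirror image of $K$ in $e^\perp$ and $s=1/2$ the Steiner symmetral. Each point $\int fy$ of $Z_v$ moves to $\int fy+s(\int f\lambda)e$. By \cite{RS}, $\vol Z_v$ is then convex in $s$. So Steiner symmetrization does not increase $M(v)$, and a suitable sequence of symmetrals converges to a ball.
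\end{proof}

We use the following known results.

\begin{theorem}[Busemann, {\cite[Theorem 8.6.1]{SW}}]\label{thm:busemann}
For a convex body $C\subseteq\RR^d$, the zonoid $\{\int_Cf(y)\,y\,dy:0\le f\le1\}$ has volume
\[
\frac1{d!}\int_{C^d}|\det(y_1,\dots,y_d)|\,dy_1\cdots dy_d\ \ge\ r_d^d(\vol C)^{d+1},
\]
with equality for centered balls.
\end{theorem}

\begin{theorem}[thin shell, \cite{Kla}]\label{thm:shell}
There is a sequence $\eps_k\to0$ such that every log-concave random vector $Y$ in $\RR^k$ that is isotropic (mean zero, identity covariance) satisfies $\pr\bigl(\bigl||Y|/\sqrt k-1\bigr|\ge\eps_k\bigr)\le\eps_k$.
\end{theorem}

We also use three standard facts on log-concave functions. Marginals are log-concave (Pr\'ekopa). A log-concave probability density on $\RR^2$ is at most a universal constant times $(\det\Cov)^{-1/2}$. If log-concave laws on $\RR$ converge weakly to a law with a positive continuous density, then the densities converge locally uniformly \cite{CS}.

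\section{Proofs}

\subsection{A condition for monotonicity}

Let $\vol K=1$ and $0\in\partial K$. Define
\[
I(v)=\int t_-\,\varphi\,du,\qquad R(v)=\int(h-vt)\,\varphi\,du,\qquad J(v)=\int_0^vI .
\]
Since $h-vt=\int_K(u\cdot y-t)_+\,dy$, we have $R\ge0$. By \eqref{eq:dupin},
\begin{equation}\label{eq:R}
R(v)=-v^{d+1}M'(v).
\end{equation}

\begin{lemma}\label{lem:criterion}
The pair $(d,n)$ is monotone if and only if, for every convex body $K\subseteq\RR^d$ with $\vol K=1$ and $0\in\partial K$,
\begin{equation}\label{eq:criterion}
\int_0^1(1-v)^{k}\bigl(I(v)-R(v)\bigr)\,dv\ge0,\qquad k=n-d-1 .
\end{equation}
It suffices to check a dense set of such bodies. Moreover, $I-R$ is symmetric about $v=1/2$.
\end{lemma}
\begin{proof}
First, monotonicity is equivalent to
\begin{equation}\label{eq:local}
\e\vol\conv(x,K_{n-1})\ge E_n(K)\qquad\text{for all $K$ and all $x\in\partial K$.}
\end{equation}
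The argument is Rademacher's. Let $K^s=K\cap\{u\cdot y\ge s\}$. By Crofton's formula \cite[Section 3.3]{Rad}, $\frac d{ds}E_n(K^s)$ is a positive multiple of the average of
\[
E_n(K^s)-\e\vol\conv\bigl(x,(K^s)_{n-1}\bigr)
\]
over $x\in K\cap\{u\cdot y=s\}$. If \eqref{eq:local} holds, then cutting by a halfspace never increases $E_n$. Any convex body inside $L$ is a limit of bodies obtained from $L$ by finitely many cuts, so $(d,n)$ is monotone. Conversely, suppose that \eqref{eq:local} fails for $(K,x)$. Both sides are continuous in $(K,x)$, so it also fails for $(\conv(K,x'),x')$ with $x'\notin K$ close to $x$. The point $x'$ is exposed, and cutting off a small cap around it increases $E_n$.

Now let $\vol K=1$ and $\Delta(x)=\e[\vol\conv(x,K_{n-1})-\vol K_{n-1}]$. The added region is the union of the cones from $x$ over the facets visible from $x$. (If $n-1=d$, the two sides of $K_d$ count as two facets.) Apply the affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW} to the $d$ vertices of a facet. The mean squared volume of a random simplex in the section is $\frac{d}{(d-1)!}\det\Sigma$ \cite[Section 1]{Rad}, so
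\[
\Delta(x)=\binom{n-1}d\iint(1-v)^k\,(u\cdot x-t)_+\,A^d\det\Sigma\;dt\,du .
\]
Since $|dv|=A\,|dt|$, we obtain $\Delta(0)=\binom{n-1}d\int_0^1(1-v)^kI\,dv$ and
\begin{equation}\label{eq:random}
E_n(K)-E_{n-1}(K)=\int_K\Delta(x)\,dx=\binom{n-1}d\int_0^1(1-v)^kR\,dv .
\end{equation}
Thus \eqref{eq:local} for $x=0$ is \eqref{eq:criterion}.

Finally, $(u,v)\mapsto(-u,1-v)$ changes the sign of $t$ and preserves $\varphi$. It changes $t_--\int_K(u\cdot y-t)_+\,dy$ by $u\cdot\int_Ky\,dy$, which contributes nothing by \eqref{eq:dupin}.
\end{proof}

The function $J$ has a geometric meaning. For $z\in Z$ let $\rho(z)=\max\{v:(v,z)\in\hat Z\}$. This is a concave function.

\begin{lemma}\label{lem:zonoid}
We have $J(v)=\vol\{z\in Z:\rho(z)\le v\}$, and $J(v)\ge r_d^d\,v^{d+1}$.
\end{lemma}
\begin{proof}
Up to null sets, the indicator of the cap is the unique maximizer of $\int_K(u\cdot y-t)f(y)\,dy$ over $0\le f\le1$. So $(v,z(u,v))$ is the unique point of $\hat Z$ with outer normal $(-t,u)$. If $t<0$, it lies on the graph of $\rho$. It follows that $(u,v)\mapsto z(u,v)$ is injective on $\{t<0\}$, with $\rho(z(u,v))=v$. Every point of the graph over the interior of $Z$ has a normal with positive first coordinate. Hence the image contains the interior of $Z$, except possibly $0$ and $\int_Ky\,dy$. The derivative of $z$ in $u$ maps $u^\perp$ to itself with determinant $\varphi$, and $u\cdot\partial_vz=t$. So the Jacobian is $|t|\varphi$, which proves the formula.

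For the inequality, assume $K\subseteq\{y_d\ge0\}$, and let $C=K\cap\{y_d\le b\}$ have volume $v$. Any $0\le f\le 1$ with $\int_Kf>v$ has $\int_Kfy_d>\int_Cy_d$. Therefore $\rho\le v$ on the zonoid of $C$, and Theorem \ref{thm:busemann} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

By Lemma \ref{lem:criterion} we may assume that $K$ has area one and a smooth boundary of positive curvature, and that it touches the horizontal axis from above at $0$. Write $u=(\sin\theta,-\cos\theta)$, and let $\ell=A$ be the chord length. Then $\varphi=\ell^3/12=h+h_{\theta\theta}$, so
\begin{equation}\label{eq:evolution}
\partial_vt=-1/\ell,\qquad\partial_v\varphi=t+t_{\theta\theta}.
\end{equation}
The midpoint of the chord is $tu+t_\theta u_\theta$. One endpoint is $P=tu+pu_\theta$ with $p=t_\theta+\ell/2$, and it moves counterclockwise along $\partial K$ as $\theta$ increases. A computation gives
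\begin{equation}\label{eq:sweep}
\tfrac12\det(P,P_\theta)=\tfrac12(t^2-t_\theta^2)+\tfrac18\ell^2+\tfrac12(tp)_\theta .
\end{equation}

\begin{lemma}[a boundary point]\label{lem:planeJ}
For $0<v\le1/2$ we have $J(v)\ge v^3/6-v^4/18$.
\end{lemma}
\begin{proof}
Let $v<1/2$. The area of $K\cap\{u\cdot y\ge0\}$ increases from $0$ to $1$ as $|\theta|$ goes from $0$ to $\pi$. So $\{\theta:t<0\}$ is an interval $\Theta=(-\alpha_-,\alpha_+)$. Its endpoints give two chords through $0$, making angles $\alpha_\pm$ with the two horizontal half-axes. They cut off two caps of area $v$, and $\alpha_-+\alpha_+<\pi$. Put
\[
T(v)=\frac12\int_\Theta(t_\theta^2-t^2)\,d\theta .
\]
As $\theta$ runs through $\Theta$, the segment $[0,P]$ sweeps out the cap at $\theta=\alpha_+$. So \eqref{eq:sweep} gives $\frac18\int_\Theta\ell^2=v+T$. By \eqref{eq:evolution} and integration by parts,
\begin{equation}\label{eq:Iprime}
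I'(v)=\frac1{12}\int_\Theta\ell^2-\int_\Theta t(t+t_{\theta\theta})=\frac23v+\frac83T(v).
\end{equation}

Let $b(s)$ be the height below which $K$ has area $s$, so that $t(0,v)=-b(v)$. On an interval of length less than $\pi$, the integral of $t_\theta^2-t^2$ with given boundary values is minimized by the solution of $t_{\theta\theta}+t=0$. Applying this on $[-\alpha_-,0]$ and $[0,\alpha_+]$ gives
\[
T(v)\ge\tfrac12\,c\,b(v)^2,\qquad c=\cot\alpha_-+\cot\alpha_+ .
\]
The wedge between the two chords has width $cy_2$ at height $y_2$, and the part of $K$ outside it has area $2v$. Hence $s\le2v+\frac12c\,b(s)^2$ for every $s$. Take $s=4v(1-v)\ge v$. The square root of the area of $K$ above a given height is a concave function of the height, by Brunn--Minkowski. Therefore
\[
\frac{b(v)}{b(s)}\ge\frac{1-\sqrt{1-v}}{1-\sqrt{1-s}}\ge\frac{v/2}{2v}=\frac14 ,
\]
and $T(v)\ge(s-2v)/16=v(1-2v)/8$. Now \eqref{eq:Iprime} gives $I'\ge v-\frac23v^2$. Since $I\ge0$, two integrations finish the proof.
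\end{proof}

\begin{lemma}[a random point]\label{lem:planeR}
For $0<v\le1/2$,
\[
\int_0^vR\le v^3\Bigl(\frac18+\frac{5v}{81}+\frac18\Bigl(v-\frac38\Bigr)_+\Bigr).
\]
\end{lemma}
\begin{proof}
Let $w(v)=\frac18\int_0^{2\pi}\ell^2\,d\theta$. Integrating \eqref{eq:sweep} over the circle gives $\frac12\int(t^2-t_\theta^2)=1-w$. By \eqref{eq:dupin} and \eqref{eq:evolution},
\[
F''=-\frac1{12}\int\ell^2+\int(t^2-t_\theta^2)=2-\frac83w .
\]
As $v\to0$ we have $\ell\to0$ uniformly, so $w$, $F$ and $F'$ vanish at $0$. Also $F'(1/2)=0$, whence $\int_0^{1/2}w=3/8$. From $R=2F-vF'$ we get $R(0)=R'(0)=0$ and $R''=\frac83vw'$. Thus
\[
\int_0^vR=\frac43\int_0^vr(v-r)^2w'(r)\,dr .
\]

The chord length is concave in $t$, and $\partial_v\ell^2=-2\,\partial\ell/\partial t$. So $w$ is concave. It is also symmetric about $1/2$. Hence $w'(r)=\nu([r,1/2])$ for a positive measure $\nu$ on $(0,1/2]$, and $\int_0^{1/2}w=3/8$ reads $\int s(1-s)\,d\nu(s)=3/4$. Consequently
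\[
\int_0^vR\le\sup_{0<s\le1/2}\frac1{s(1-s)}\int_0^{\min(s,v)}r(v-r)^2\,dr=v^3C(v),
\]
where, with $s=\sigma v$,
\[
C(v)=\max_{0\le\sigma\le1}\frac{q(\sigma)}{1-\sigma v},\qquad q(\sigma)=\frac\sigma2-\frac{2\sigma^2}3+\frac{\sigma^3}4 .
\]
The function $C$ is convex, being a maximum of convex functions. The difference between $q$ and its tangent at $a$ is $\frac14(\sigma-a)^2(\sigma+2a-\frac83)$. Taking $a=\frac12,\frac23,\frac45$, we get on $[0,1]$
\[
q\le\frac{5+\sigma}{48},\qquad q\le\frac4{27}\Bigl(1-\frac{3\sigma}8\Bigr),\qquad q\le\frac{64}{375}-\frac{13\sigma}{150}\le\frac{64}{375}\Bigl(1-\frac\sigma2\Bigr).
\]
So $C(0)\le\frac18$, $C(\frac38)\le\frac4{27}$ and $C(\frac12)\le\frac{64}{375}$. The claimed piecewise linear bound on $C$ therefore holds at these three points, and by convexity it holds between them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $\Gamma(v)=\int_0^v(I-R)$ and $\omega_k(v)=(1-v)^k+v^k$. By the symmetry of $I-R$, the integral in \eqref{eq:criterion} equals
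\[
\omega_k(\tfrac12)\,\Gamma(\tfrac12)+\int_0^{1/2}(-\omega_k')\,\Gamma\,dv .
\]
The pair $(2,3)$ is monotone \cite[Theorem 1]{Rad}, so the case $k=0$ of Lemma \ref{lem:criterion} gives $\Gamma(1/2)\ge0$. The second term vanishes for $k\le1$. For $k\ge2$ write $-\omega_k'=(1-2v)p_k(v)$. Here $p_k(v)$ is $k(k-1)$ times the mean of the convex function $s^{k-2}$ over $[v,1-v]$. So $p_k$ is positive and non-increasing on $[0,1/2]$. By the last two lemmas, $\Gamma(v)\ge v^3\lambda(v)$ with the decreasing function
\[
\lambda(v)=\frac1{24}-\frac{19v}{162}-\frac18\Bigl(v-\frac38\Bigr)_+ .
\]
Let $V$ have density proportional to $(1-2v)v^3$ on $[0,1/2]$. Then $\e V=1/3$ and
\[
\e\Bigl(V-\frac38\Bigr)_+=\frac12\int_{3/4}^1(1-5y^4+4y^5)\,dy=0.0176\ldots<\frac1{50}.
\]
Hence $\e\lambda(V)>\frac5{1944}-\frac1{400}>0$. By Chebyshev's integral inequality, $\e[p_k(V)\lambda(V)]\ge\e p_k(V)\,\e\lambda(V)>0$. So the second term is positive, and \eqref{eq:criterion} holds.
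\end{proof}

\subsection{Proof of Theorems \ref{thm:many} and \ref{thm:threshold}}

The bound $J(v)\ge r_d^dv^{d+1}$ is enough for Theorem \ref{thm:many}. For Theorem \ref{thm:threshold} we need to gain a further factor of about $\pi^d$. This is done by the following proposition, proved in Section \ref{sec:sharp}.

\begin{proposition}[sharp bound for a boundary point]\label{pro:sharp}
Let $0<r<\sqrt{\pi/2}$. If $d$ is large enough in terms of $r$, then for every $K\subseteq\RR^d$ with $\vol K=1$ and $0\in\partial K$, and every $0<v\le1/d$,
\[
J(v)\ge\bigl(r/\sqrt d\,\bigr)^d\,v^{d+1}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:many} and of the first part of Theorem \ref{thm:threshold}]
By \eqref{eq:R} and Lemma \ref{lem:ball},
\[
\int_0^vR\le v^{d+1}\bigl(1-M(v)\bigr)\le v^{d+1}\,d\,(v/r_d)^{2/(d+1)}.
\]
Let $k\ge1$, and let $U$ have density proportional to $v^{d+1}(1-v)^{k-1}$ on $(0,1)$. Its mean is $(d+2)/(n+1)$. Integrating by parts and using Jensen's inequality, we see that \eqref{eq:criterion} holds as soon as
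\begin{equation}\label{eq:sufficient}
\e\frac{J(U)}{U^{d+1}}\ge d\Bigl(\frac{d+2}{(n+1)r_d}\Bigr)^{2/(d+1)}.
\end{equation}

The left side is at least $r_d^d$ by Lemma \ref{lem:zonoid}. So it suffices that
\[
n\ge(d+2)\,d^{(d+1)/2}\,r_d^{-1-d(d+1)/2}.
\]
For $d\ge3$ we have $r_d^{-2}\le13d$ by \eqref{eq:rd}, and $(d+2)\sqrt{13d}\le13^{(d+1)/2}$. This gives Theorem \ref{thm:many}.

Now let $n\ge((2/\pi+\eps)d)^{d^2/4}$, and choose $r$ with $(2/\pi+\eps)^{-1}<r^2<\pi/2$. For large $d$, Markov's inequality gives $\pr(U\le1/d)\ge1/2$. By Proposition \ref{pro:sharp}, the left side of \eqref{eq:sufficient} is at least $\frac12(r^2/d)^{d/2}$. The right side is at most $d^{O(1)}((2/\pi+\eps)d)^{-d/2}$, which is smaller for large $d$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:threshold}]
Let $K=aB_d\cap\{y_d\ge0\}$ with $\kappa_da^d=2$. We show that \eqref{eq:criterion} fails. Below, $c$ denotes positive universal constants.

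\emph{Upper bound for $J$.} The support function of $Z$ is $\int_K(u\cdot y)_+\,dy=ar_d(|u|+u_d)$. So $Z$ is the ball of radius $ar_d$ centered at $ar_de_d$. Consider its boundary point whose normal $u$ makes angle $\psi$ with $-e_d$. It is the first moment of the wedge $K\cap\{u\cdot y\ge0\}$, which has volume $\psi/\pi$. Thus $\rho\ge\psi/\pi$ at this point. By concavity the same holds on the whole horizontal section of $Z$ through it. Hence $\{\rho\le v\}$ lies in the cap of $Z$ of angular radius $\pi v$, and Lemma \ref{lem:zonoid} gives
\[
J(v)\le\int_0^vI_0,\qquad I_0(v)=2\pi\frac{\kappa_{d-1}}{\kappa_d}(r_d\sin\pi v)^d .
\]
Since $(1-v)^k$ is non-negative and non-increasing, it suffices to prove that $\int_0^1(1-v)^k(I_0-R)\,dv<0$.

\emph{Lower bound for $R$.} Let $m=M^{1/d}$. A subset of $K$ of volume $v$ has relative volume $v/2$ in $aB_d$. So $v^{-1}Z_v$ lies in the half-ball $\beta(v/2)K$. Together with Lemma \ref{lem:ball}, this gives $\beta(v)\le m(v)\le\beta(v/2)$. The function $vm(v)$ is concave, so its derivative at $v$ is at most its slope over $[v/4,v]$. This means that $-vm'(v)\ge\frac13(m(v/4)-m(v))$. By \eqref{eq:R},
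\begin{equation}\label{eq:Rlower}
R(v)\ge\frac d3\,v^d\beta(v)^{d-1}\bigl(\beta(v/4)-\beta(v/2)\bigr).
\end{equation}
For $s\le1/2$, the density of the first coordinate in $B_d$ decreases beyond $\tau=\tau(s)$, and at $\tau$ it equals $(d+1)s\beta(s)/(1-\tau^2)$. The mean excess $\beta(s)-\tau$ is at least $s$ divided by twice this value. Also $(s\beta)'=\tau$. Using Lemma \ref{lem:ball} and $\sin\pi s\ge2s$, we get
\[
-s\beta'(s)=\beta(s)-\tau\ge\frac{1-\tau^2}{2(d+1)\beta(s)}\ge\frac{(2s)^{2/(d+1)}}{2(d+1)\beta(s)} .
\]
Hence $\beta(v/4)-\beta(v/2)\ge c\,v^{2/(d+1)}/(d\,\beta(v/4))$.

\emph{Comparison.} Let $Q=v\beta(v)/(r_d\sin\pi v)$. Then $Q\ge1$ and $\beta(v)\le\pi r_dQ$. Also $\beta(v/4)\le4\pi r_dQ$, because $\beta(v/4)\le4\beta(v)$ for $v\le1/2$, and $\beta(v/4)\le8r_d$ for $v>1/2$. Inserting these bounds in \eqref{eq:Rlower} and using \eqref{eq:rd},
\[
\frac{R(v)}{I_0(v)}\ge c\sqrt d\;Q^{d-2}\,v^{2/(d+1)}\qquad(0<v<1).
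\]
Put $\gamma=2/\pi-\eps/2$ and $v_0=(\gamma d)^{-d^2/4}$. If $v\ge d^{-d/8}$, the ratio is at least $cd^{1/4}$. If $v_0\le v\le d^{-d/8}$, then $\beta(v)=1-o(1)$ uniformly, by Lemma \ref{lem:ball}. So $Q^2\ge(2/\pi-o(1))d$, while $v^{2/(d+1)}\ge(\gamma d)^{-d/2}$, and the ratio is exponentially large. Thus $R\ge2I_0$ on $[v_0,1)$ for large $d$.

If $n\le((2/\pi-\eps)d)^{d^2/4}$ and $d$ is large, then $kv_0\le1/8$, so $(1-v)^k\ge1/2$ on $[0,4v_0]$. As $I_0$ increases on this interval,
\[
\int_0^1(1-v)^k(I_0-R)\,dv\le\int_0^{v_0}I_0-\frac12\int_{v_0}^{4v_0}I_0\le-\frac12v_0I_0(v_0)<0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pro:sharp}}\label{sec:sharp}

We restrict the integral defining $J$ to slightly tilted caps at the bottom of $K$. For most tilts a two-dimensional limit describes their volumes and the areas of their bases. The next lemma controls the covariance of the bases.

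\begin{lemma}[covariance of sections]\label{lem:sections}
For $c,\eps\in(0,1)$ there is $c'>0$ with the following property. Let $(Y,W)$ be a log-concave random vector in $\RR^N\times\RR$, with $Y$ isotropic and uncorrelated with $W$, and $\Var W\ge c$. Let $\xi\in\RR^N$, and suppose that the density $p$ of $S=W-\xi\cdot Y$ is at least $c$ on $[\alpha,\alpha+1]$. Then
\[
\det\Cov(Y\mid S=\alpha)\ge c'(1-\eps)^{2N}.
\]
\end{lemma}
\begin{proof}
For a unit vector $e$, the covariance matrix of $(e\cdot Y,S)$ has determinant $\Var W+|\xi|^2-(\xi\cdot e)^2\ge c$. So the joint density is bounded in terms of $c$, and so is the conditional density of $e\cdot Y$ given $S=\alpha$. Hence all eigenvalues of $\Cov(Y\mid S=\alpha)$ are bounded below in terms of $c$. It remains to bound, in terms of $c$ and $\eps$, the number of eigenvalues below $(1-\eps)^2$.

Suppose that there are $k+1$ of them. Then there is an orthogonal projection $\Pi$ of rank $k$ that annihilates the conditional mean and has $\e(|\Pi Y|^2\mid S=\alpha)\le(1-\eps)^2k$. The function
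\[
\Phi(s,b)=p(s)\,\pr\bigl(|\Pi Y|\le b\sqrt k\bigm|S=s\bigr)
\]
is log-concave by Pr\'ekopa's theorem. Markov's inequality gives $\Phi(\alpha,1-\eps/2)\ge c\eps/2$. With $B=2/\sqrt c$ it also gives $\pr(|\Pi Y|>B\sqrt k)\le c/4$. So $\Phi(s_1,B)\ge c/2$ for some $s_1\in[\alpha+\frac12,\alpha+1]$. Interpolating between these two points shows that $\Phi(s,1-\eps/4)\ge c\eps/2$ for $\alpha\le s\le\alpha+\eps/(8B)$. Therefore
\[
\pr\bigl(|\Pi Y|\le(1-\eps/4)\sqrt k\bigr)\ge c\eps^2/(16B),
\]
and Theorem \ref{thm:shell} bounds $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:sharp}]
Suppose that the claim fails for a sequence of pairs $(K,v)$ with $d\to\infty$. We pass to subsequences freely. Let $g$ be a standard Gaussian variable.

\emph{Step 1: the limiting profile.} Choose a non-constant affine function $\eta$ whose minimum on $K$ is attained at $0$. Shift and scale it so that
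\[
\Lambda_d(s)=v^{-1}\vol(K\cap\{\eta\le s\})
\]
satisfies $\Lambda_d(0)=\Lambda_d'(0)=1$. Both $\Lambda_d$ and $1-v\Lambda_d$ are log-concave. The first fact gives $\Lambda_d(s)\le e^s$. By the second, $-v^{-1}\log(1-v\Lambda_d)$ is convex. Since $v\to0$, this function differs from $\Lambda_d$ by $o(1)$ on compact sets, and its derivative at $0$ tends to $1$. So we may assume that $\Lambda_d$ converges locally uniformly to a convex non-decreasing function $\Lambda$ with
\[
(1+s)_+\le\Lambda(s)\le e^s .
\]

\emph{Step 2: the choice of tilt.} For $\sigma\ge0$ define $a=a(\sigma)$ by $\e\Lambda(a+\sigma g)=1$, and put
\[
\mu(\sigma)=\e\bigl[g\,\Lambda(a+\sigma g)\bigr]=\sigma\e\Lambda'(a+\sigma g).
\]
These functions are continuous, and $\mu(0)=0$. As $\sigma\to\infty$, the lower bound on $\Lambda$ forces $a/\sigma\to-\infty$. The upper bound then gives $\e[(1+|g|)\Lambda(a+\sigma g);\,g\le B]\to0$ for each fixed $B$, so $\mu(\sigma)\to\infty$. Fix $\sigma>0$ and $r_1$ with
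\[
r<r_1<\mu(\sigma)<\sqrt{\pi/2}.
\]
We claim that $\Lambda(a)>0$. Otherwise convexity gives $\Lambda(a+\sigma g)=g_+\psi(g)$ with $\psi$ non-decreasing. Chebyshev's integral inequality then yields the contradiction
\[
\mu(\sigma)=\frac{\e[g_+^2\psi(g)]}{\e[g_+\psi(g)]}\ge\frac{\e g_+^2}{\e g_+}=\sqrt{\pi/2}.
\]

Choose $a_0<a_1<a_2<a$ so close to $a$ that $\Lambda(a_0)>0$ and $\sigma\e\Lambda'(\alpha+\sigma g)>r_1$ on $[a_1,a_2]$. Then $\eta(0)<a_0$ for large $d$. Let
\[
b_j=\int_j^{j+1}\Lambda'(s)\pr(a_2+\sigma g\ge s)\,ds .
\]
We have $b_0>0$, and $b_j$ decays faster than exponentially. So we can fix an integer $T\ge2$ such that
\begin{gather}
b_{T-1}<2^{1-T}b_0,\qquad\e\Lambda(a_2+\sigma g)+2^{1-T}e<1,\label{eq:T1}\\
\sigma\e\bigl[\Lambda'(\alpha+\sigma g);\ \alpha+\sigma g\le T\bigr]>r_1\qquad(a_1\le\alpha\le a_2).\label{eq:T2}
\end{gather}

\emph{Step 3: coordinates.} Let $C=K\cap\{\eta\le T\}$ and $N=d-1$. Choose affine coordinates $(y,s)\in\RR^N\times\RR$ with $s=\eta$ such that, for $(Y,W)$ uniform in $C$, the vector $Y$ is isotropic and uncorrelated with $W$. The variable $W$ converges in law to a variable $W_\infty$ with density $\Lambda'/\Lambda(T)$ on $(-\infty,T]$. Since $\Lambda_d\le e^s$, we also have $\Var W\to\Var W_\infty>0$.

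From now on all volumes are taken in these coordinates. Let $\omega$ be the volume of $K\cap\{s\le0\}$. The Gaussian maximizes entropy for a given covariance, so
\begin{equation}\label{eq:entropy}
\omega\le\vol C\le(2\pi e)^{d/2}\sqrt{\Var W}.
\end{equation}

The first formula of Lemma \ref{lem:zonoid} holds for bodies of any volume. It shows that $J(v)/v^{d+1}$ is unchanged when $K$ and the distinguished boundary point are mapped affinely and $v$ is scaled like a volume. Let $(y_0,s_0)$ be the coordinates of that point, so $s_0<a_0$. Parametrize hyperplanes as $s=\alpha+\xi\cdot y$, and let $K_{\alpha,\xi}=\{y:(y,\alpha+\xi\cdot y)\in K\}$. Then
\begin{equation}\label{eq:graph}
\frac{J(v)}{v^{d+1}}\ge\frac1{\omega^{d+1}}\iint(\alpha+\xi\cdot y_0-s_0)_+\,\det\Bigl(\int_{K_{\alpha,\xi}}\binom1y\binom1y^{\!\top}dy\Bigr)\,d\alpha\,d\xi ,
\end{equation}
where the integral is over those $(\alpha,\xi)$ for which $K\cap\{s\le\alpha+\xi\cdot y\}$ has volume at most $\omega$. To see this, write $J$ as an integral of $t_-A^d\det\Sigma\,dt\,du$, and let $\lambda=\sqrt{1+|\xi|^2}$. Then $du=\lambda^{-d}d\xi$, $|dt|=d\alpha/\lambda$ and $t_-=(\alpha+\xi\cdot y_0-s_0)_+/\lambda$. Finally, $A^d\det\Sigma$ is $\lambda^{d+2}$ times the determinant in \eqref{eq:graph}.

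\emph{Step 4: typical tilts.} Let $\xi$ be a centered Gaussian vector with covariance $\sigma^2/N$ times the identity. We use the argument of Sudakov \cite{Sud} and Diaconis and Freedman \cite{DF}. For real $\zeta_1,\zeta_2$, let $\chi(\xi)=\e_{Y,W}e^{i(\zeta_1\xi\cdot Y+\zeta_2W)}$. If $(\tilde Y,\tilde W)$ is an independent copy of $(Y,W)$, then
\[
\e\chi=\e e^{i\zeta_2W-\zeta_1^2\sigma^2|Y|^2/(2N)},\qquad
\e|\chi|^2=\e e^{i\zeta_2(W-\tilde W)-\zeta_1^2\sigma^2|Y-\tilde Y|^2/(2N)} .
\]
By Theorem \ref{thm:shell}, $|Y|^2/N\to1$ and $|Y-\tilde Y|^2/N\to2$ in probability. So $\chi$ converges in $L^2$ to the characteristic function at $(\zeta_1,\zeta_2)$ of the independent pair $(\sigma g,W_\infty)$. Integrate the squared error against a Gaussian weight in $(\zeta_1,\zeta_2)$ and apply Markov's inequality. We obtain sets $\Xi_d\subseteq\RR^N$ of probability $1-o(1)$ such that, along every sequence $\xi\in\Xi_d$,
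\[
|\xi|\to\sigma\qquad\text{and}\qquad(\xi\cdot Y,W)\to(\sigma g,W_\infty)\text{ in law}.
\]
The next two estimates hold along every such sequence, hence uniformly in $\xi\in\Xi_d$. They are also uniform in $\alpha\in[a_1,a_2]$.

First, the cap $K\cap\{s\le\alpha+\xi\cdot y\}$ has volume less than $\omega$ for large $d$. It is enough to consider $\alpha=a_2$. The part with $s\le T$ has volume at most $\omega(\e\Lambda(a_2+\sigma g)+o(1))$. Let $\omega b_{j,d}$ be the volume of the part with $j\le s\le j+1$. The sequence $(b_{j,d})_j$ is log-concave, $b_{0,d}\le e$, and $b_{j,d}\to b_j$ for $0\le j\le T-1$. The first inequality of \eqref{eq:T1} then gives $b_{j,d}\le2^{-j}e$ for all $j\ge T$, and the second gives the claim.

Second, the determinant in \eqref{eq:graph} can only decrease if $K$ is replaced by $C$. It then equals
\[
\bigl(\omega\Lambda_d(T)\,p(\alpha)\bigr)^d\det\Cov(Y\mid S=\alpha),
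\]
where $p$ is the density of $S=W-\xi\cdot Y$. This log-concave density converges locally uniformly to the density of $W_\infty-\sigma g$, which is positive and continuous. By \eqref{eq:T2}, $\Lambda_d(T)p(\alpha)\ge r_1/\sigma$ for large $d$. Lemma \ref{lem:sections} applies with a fixed $c$ and every $\eps$. So the determinant is at least $e^{-o(d)}(\omega r_1/\sigma)^d$.

\emph{Step 5: conclusion.} The set $\Xi_d\cap\{\xi\cdot y_0\ge0\}$ has Gaussian probability at least $1/3$ for large $d$. On it $|\xi|=\sigma+o(1)$, so its Lebesgue measure is at least $e^{-o(d)}(2\pi e\sigma^2/N)^{N/2}$. For $\xi$ in this set and $\alpha\in[a_1,a_2]$, the first factor of the integrand in \eqref{eq:graph} is at least $a_1-a_0$. Using \eqref{eq:entropy}, we conclude that
\[
\frac{J(v)}{v^{d+1}}\ge\frac{e^{-o(d)}}{\omega}\Bigl(\frac{r_1}\sigma\Bigr)^d\Bigl(\frac{2\pi e\sigma^2}N\Bigr)^{N/2}\ge e^{-o(d)}\Bigl(\frac{r_1}{\sqrt d}\Bigr)^d .
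\]
Since $r_1>r$, this contradicts the choice of the sequence.
\end{proof}

\section{Discussion}

For $d\ge3$ let $n_0(d)$ be the least integer such that $(d,n)$ is monotone for all $n\ge n_0(d)$. We have shown that $n_0(d)$ is finite and that
\[
n_0(d)^{4/d^2}\sim\frac{2d}\pi\qquad(d\to\infty).
\]
The following questions remain open.
\begin{enumerate}
\item (Small dimensions) We do not determine $n_0(d)$ exactly for any $d\ge3$. For $d=3$ we only know that $6\le n_0(3)\le39^5$, and we have not tried to optimize the upper bound.
\item (A single transition) If $(d,n)$ is monotone, must $(d,n+1)$ be monotone? For large $d$, Theorem \ref{thm:threshold} confirms this outside the window between its two bounds.
\item (Error term) The proof of Proposition \ref{pro:sharp} uses compactness and gives no rate. Is $\log n_0(d)=\frac{d^2}4\log\frac{2d}\pi+O(d\log d)$?
\end{enumerate}

\end{document}
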